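\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Magnetically Dominated Force-free Fields of a Kerr Black Hole:\\ Existence of Global Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Menon obtained exact, magnetically dominated, force-free fields in a Kerr background by aligning the current with the Newman-Penrose tetrad. These fields are singular on the event horizon and on the symmetry axis, and they extract no energy. We prove that every sufficiently slowly rotating Kerr black hole admits an infinite-dimensional family of stationary, axisymmetric, force-free fields with none of these defects. They are real-analytic and magnetically dominated on the entire exterior, on the axis, and across the future horizon. They extract energy at a positive rate of order $\Omega_H^2$, which we compute, and carry it to infinity in two collimated jets. The solutions are not given in closed form, but they satisfy the full nonlinear equations at nonzero spin.
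\end{abstract}

\maketitle

\section{INTRODUCTION}

The mechanism of Blandford and Znajek \cite{BZ77} draws rotational energy from a Kerr black hole through a stationary force-free magnetosphere. A field that realizes it should be regular on the future event horizon and on the symmetry axis. It should be magnetically dominated, and it should carry an outward flux of energy.

No known exact solution meets all of these requirements. The solutions of Menon and Dermer \cite{MD07}, extended by Brennan, Gralla and Jacobson \cite{BGJ13}, are null, and those that are regular on the future horizon extract no energy. In \cite{M15}, Menon found magnetically dominated solutions whose current lies in the span of the tetrad vectors $m$ and $m^\star$. They are only local, being singular on the horizon and the axis. Later searches met the same obstacle \cite{WR15} or recovered only the known Kerr solutions \cite{CGL16}. Adhikari, Menon and Medvedev \cite{AMM23} added four classes of non-null solutions, and left both global regularity and energy extraction open.

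The other evidence is formal or numerical. The small-spin monopole expansion of \cite{BZ77} was questioned in \cite{GHO}, made consistent order by order in \cite{A20}, and carried to sixth order in \cite{C22}, without a proof that a solution lies behind the series. The recent self-gravitating model \cite{W26} is solved to first order in the rotation. Numerical solutions are given in \cite{CKP13,NC14}.

In this paper we prove that fields meeting all the requirements exist on the whole exterior when the spin is small (Theorem \ref{main}). To our knowledge, this is the first existence proof for a stationary, magnetically dominated, energy-extracting force-free field in Kerr that is regular everywhere on and outside the future horizon.

Three earlier observations suggest where to look. The angular velocity of the field lines remains free when only one light surface is crossed \cite{NC14}. Lines that rotate at less than half the rate of the horizon bend toward the axis \cite{TTT}. Differential rotation can remove the outer light surface \cite{LS21}. The inner light surface, however, cannot be removed. The stream equation degenerates there, its position is unknown, and it meets the horizon and the axis at the poles. Our main step is to construct a Banach algebra of holomorphic functions in which this singular perturbation problem becomes a regular one.

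Section \ref{basic} collects the equations. Section \ref{choices} states the theorem and constructs the solutions. Section \ref{disc} completes the proof by verifying magnetic domination and computing the power.

\section{Equations of the Stationary Magnetosphere}
\label{basic}

We use units in which the event horizon is at $r=1$, so that $2M=1+a^2$, and set
$$
\mu=\cos\theta,\quad P=1-\mu^2,\quad \rho^2=r^2+a^2\mu^2,\quad \Delta=(r-1)(r-a^2),\quad \Omega_H=\frac{a}{1+a^2}.
$$
In Boyer-Lindquist coordinates the metric is
$$
-\frac{\Delta}{\rho^2}(dt-aP\,d\varphi)^2+\frac{P}{\rho^2}\big((r^2+a^2)d\varphi-a\,dt\big)^2+\rho^2\Big(\frac{dr^2}{\Delta}+\frac{d\mu^2}{P}\Big).
$$
As in \cite{BZ77,GJ14}, a flux function $\psi(r,\mu)$, an angular velocity $\Omega(\psi)$ and a polar current $I(\psi)$ define the closed, degenerate two-form
\begin{equation}
F=d\psi\wedge\eta-\frac{I\rho^2}{\Delta P}\,dr\wedge d\mu,\qquad \eta=d\varphi-\Omega\,dt .
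\label{F}
\end{equation}
Put $b=a-\Omega(r^2+a^2)$. The squared norm of $\partial_t+\Omega\partial_\varphi$ is $-K$, where
\begin{equation}
K=\frac{\Delta(1-a\Omega P)^2-Pb^2}{\rho^2}
=1-\Omega^2(r^2+a^2)P-\frac{2Mr}{\rho^2}(1-a\Omega P)^2 .
\label{K}
\end{equation}
Light surfaces are the zeros of $K$. Subscripts on $K$ denote partial derivatives with $r,\mu,\Omega$ (or $r,P,\Omega$) independent. Since $|\eta|^2=K/(\Delta P)$,
\begin{equation}
\frac12F^2\equiv\frac12F_{\alpha\beta}F^{\alpha\beta}=\frac{K}{\rho^2}\Big(\frac{\psi_r^2}{P}+\frac{\psi_\mu^2}{\Delta}\Big)+\frac{I^2}{\Delta P}.
\label{F2}
\end{equation}

The current $j^\alpha=\nabla_\beta F^{\alpha\beta}$ has components $\rho^2j^r=-I'\psi_\mu$, $\rho^2j^\mu=I'\psi_r$, and $\rho^2j^B=-\partial_r(\Delta\eta^B\psi_r)-\partial_\mu(P\eta^B\psi_\mu)$ for $B=t,\varphi$. Contracting with eq.~(\ref{F}) gives $F_{\alpha\beta}j^\beta=-\mathcal S\,\partial_\alpha\psi/(\rho^2\Delta P)$, where
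\begin{align}
\mathcal S[\psi]&=\mathcal L\psi+\tfrac12K_\Omega\Omega'\,|\partial\psi|^2+\rho^2II',\label{S}\\
\mathcal Ly&=K(\Delta y_{rr}+Py_{\mu\mu})+\Delta K_ry_r+PK_\mu y_\mu,\qquad |\partial y|^2=\Delta y_r^2+Py_\mu^2 .\nonumber
\end{align}
Thus $F$ is force-free whenever the stream equation $\mathcal S=0$ holds.

In ingoing coordinates, $d\tilde t=dt+(r^2+a^2)dr/\Delta$ and $d\tilde\varphi=d\varphi+a\,dr/\Delta$. Writing $\psi=\mu+Pu$, we have
\begin{equation}
F=\psi_\mu\,d\mu\wedge d\tilde\varphi+u_r\,dr\wedge P\,d\tilde\varphi-\Omega\,d\psi\wedge d\tilde t+T\,dr\wedge d\mu,\qquad
T=\frac1\Delta\Big(b\psi_\mu-\frac{I\rho^2}{P}\Big).
\label{Fin}
\end{equation}
The forms $d\mu$, $P\,d\tilde\varphi$ and $d\mu\wedge d\tilde\varphi$ are analytic on the sphere. So $F$ is analytic, including on the axis and the horizon, if $u$, $\Omega$ and $T$ are analytic in $(r,\mu)$. This requires the Znajek condition \cite{Z77}
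\begin{equation}
I(\psi)=\frac{Pb\,\psi_\mu}{\rho^2}\qquad\text{at }r=1 .
\label{znajek}
\end{equation}
On the horizon $K=-Pb^2/\rho^2$, and eq.~(\ref{S}) reduces to
\begin{equation}
\frac{\mathcal S}{\rho^2}\Big|_{r=1}=II'-\frac{Pb}{\rho^2}\,\frac{d}{d\mu}\Big(\frac{Pb\,\psi_\mu}{\rho^2}\Big).
\label{Shor}
\end{equation}
Hence eq.~(\ref{znajek}) implies $\mathcal S=0$ at $r=1$.

Finally, the energy leaving any sphere per unit time is, in Heaviside-Lorentz units,
\begin{equation}
\frac{d\mathcal E}{dt}=-2\pi\int_{-1}^1\rho^2F^{r\mu}F_{t\mu}\,d\mu=2\pi\int_{-1}^1\Omega(s)I(s)\,ds .
\label{power}
\end{equation}

\section{Choices of $\Omega$}
\label{choices}

\subsection{The Tetrad-Aligned Solutions}

The solutions of \cite{M15} have $b=0$, that is, $\Omega=a/(r^2+a^2)$. For them $F^2$ is a constant multiple of $1/(\Delta P)$, which displays both singularities. Their alignment of the current is itself an obstruction. If $j$ lies in the span of $m$ and $m^\star$, then $j^r=0$, so $I$ is constant on each sphere. A regular axis then forces $I=0$, and the power (\ref{power}) vanishes. We therefore give up the alignment.

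\subsection{A Class of Global Solutions}

\begin{theorem}
\label{main}
Let $\omega$ be an even real-analytic function on $[-1,1]$ such that
\begin{equation}
0\le\omega(s)\le s/3,\qquad \omega'(s)\ge0\qquad(0\le s\le1).
\label{omega}
\end{equation}
There is $a_0>0$ such that for every $0<a<a_0$ there is a field (\ref{F}) with $\Omega=\Omega_H\,\omega(\psi)$, with $\psi$ odd in $\mu$ and $\psi(r,\pm1)=\pm1$, which has the following properties.
\begin{enumerate}
\item[(i)] $F$ is real-analytic and force-free on the whole region $r>1/2$ of the ingoing Kerr spacetime, including the axis.
\item[(ii)] $|\psi|\le(1+a^2r^2\sin^2\theta/6)^{-1/2}$.
\item[(iii)] $F^2>0$ at every point of this region.
\item[(iv)] The power is positive unless $\omega\equiv0$, and as $a\to0$,
$$
\frac{d\mathcal E}{dt}=2\pi\Omega_H^2\left[\int_{-1}^1\omega(1-\omega)(1-s^2)\,ds+o(1)\right].
$$
\end{enumerate}
\end{theorem}

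We first solve on a shell $1/2\le r\le R$, with data prescribed at $r=R$. This determines $I$. We then construct barriers for $r\ge r_1$, where $r_1<R$, and use a fixed point argument to select data for which the solution extends to infinity.

\subsection{A Radial Estimate}

Fix $R\ge4$. Let $D\subset\mathbb C$ be the interior of the convex hull of the disc $|r-1|\le1/2$ and the point $R$. Put $q=r(r-1)$, choose $0<\delta\le1$ with $\delta^2\max_{\bar D}|q|<1$, and define
$$
\sigma(r)=\delta\min\{\operatorname{dist}(r,\partial D),1/4\},\qquad \|f\|_\ell=\max_{\bar D}e^{\ell\sigma}|f| .
$$
The weight $\sigma$ is $\delta$-Lipschitz, vanishes on $\partial D$, and equals its maximum throughout the disc $|r-1|\le1/4$. Let $\mathcal H$ be the space of functions holomorphic in $D$ and continuous on $\bar D$.

\begin{lemma}
\label{ode}
For each integer $\ell\ge1$, $f\in\mathcal H$ and $h\in\mathbb C$, the problem
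\begin{equation}
qv''+v'-\ell(\ell+1)v=f,\qquad v(R)=h
\label{radial}
\end{equation}
has a unique solution with $v,v',v''\in\mathcal H$. With $C$ independent of $\ell$,
$$
\ell^2\|v\|_\ell+\ell\|v'\|_\ell+\|v''\|_\ell\le C\big(\|f\|_\ell+\ell^2|h|\big).
$$
\end{lemma}

\begin{proof}
The Taylor coefficients at $r=1$ obey $(k+1)^2v_{k+1}=[\ell(\ell+1)-k(k-1)]v_k+f_k$. For any $v_0$ the series converges for $|r-1|<1/2$. It continues to $\bar D$, where $q$ has no other zero. The homogeneous solution with $v_0=1$ is a polynomial in $r-1$ with positive coefficients, so it does not vanish at $R$. This proves existence and uniqueness. The open mapping theorem gives the estimate for each fixed $\ell$.

We next show that, uniformly in $\ell$,
\begin{equation}
\ell\|v'\|_\ell+\|v''\|_\ell\le C\big(\ell^2\|v\|_\ell+\|f\|_\ell\big).
\label{deriv}
\end{equation}
For $0<t\le1/2$, every point of $\bar D$ is an endpoint of a segment of length $t/\ell$ in $\bar D$. On it $e^{\ell\sigma}$ varies by a bounded factor, so Taylor's formula gives $\ell\|v'\|_\ell\le C(t^{-1}\ell^2\|v\|_\ell+t\|v''\|_\ell)$. Also $\|v''\|_\ell\le C(\ell^2\|v\|_\ell+\|v'\|_\ell+\|f\|_\ell)$. This follows from the equation where $|r-1|\ge1/4$, and from Cauchy's estimate on circles of radius $1/(4\ell)$ elsewhere. Taking $t$ small proves eq.~(\ref{deriv}).

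If the lemma fails, there is therefore a sequence of solutions with $\ell\to\infty$, $\|v\|_\ell=1$, $\|f\|_\ell=o(\ell^2)$ and $v(R)\to0$. Let the norm of $v$ be attained at $r_\ell$. Passing to subsequences as needed, assume $r_\ell\to r_*$. On $\ell(\bar D-r_\ell)$ define
$$
V_\ell(z)=e^{\ell\sigma(r_\ell)}v(r_\ell+z/\ell).
$$
Then $|V_\ell(0)|=1$ and $|V_\ell(z)|\le\min\{e^{\delta|z|},e^{\ell\sigma(r_\ell)}\}$. By eq.~(\ref{deriv}), $V_\ell'$ and $V_\ell''$ are locally bounded up to the boundary. The rescaled domains converge to the plane, a half-plane or a sector. On the limit domain we obtain a function $V$ with $|V(0)|=1$ and $q(r_*)V''=V$. Thus $q(r_*)\neq0$ and
$$
V=c_+e^{\lambda z}+c_-e^{-\lambda z},\qquad\lambda^2=1/q(r_*).
$$
In the last two cases $\ell\sigma(r_\ell)$ is bounded, and so $V$ is bounded. We show that $V=0$ in all three cases, which is a contradiction.

\emph{Plane.} Here $|V|\le e^{\delta|z|}$ and $|\lambda|>\delta$, so $c_\pm=0$.

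\emph{Half-plane.} The boundary line has the direction $\tau$ of a tangent to $\partial D$ at $r_*$, one-sided if $r_*=R$. Boundedness on this line forces $c_\pm=0$ unless $\lambda\tau$ is imaginary, that is, unless $q(r_*)/\tau^2$ is negative real. On the circular part of $\partial D$ we may take $\tau=i(r-1)$, and $q/\tau^2=-r/(r-1)$. This is negative real only for real $r>1$ or $r<0$, and the arc has no such point. On the upper straight side, $\tau=e^{-i\alpha}$ with $\sin\alpha=1/(2R-2)$, so $0<\alpha<\pi/6$. There $0\le\arg r\le\pi/6$ and $0\le\arg(r-1)\le\pi/2$, whence $0<\arg(q/\tau^2)<\pi$. The lower side follows by conjugation.

\emph{Sector.} The vertex is $z_0=\lim\ell(R-r_\ell)$, and $r_*=R$, so we may take $\lambda>0$. Boundedness on the ray $z_0-[0,\infty)$ gives $c_-=0$. Since $v(R)\to0$, we have $V(z_0)=0$, and so $c_+=0$.
\end{proof}

\subsection{Crossing the Horizon and the Inner Light Surface}

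The next result does not need condition (\ref{omega}). Its constants depend on $\omega$ and $R$.

\begin{proposition}
\label{shell}
Let $\omega$ be even and real-analytic on $[-1,1]$, let $\Omega=\Omega_H\omega$, and let $R\ge4$. Suppose that $g\in C^6[-1,1]$ is odd and that $\nu=|a|+\|g\|_{C^6}$ is sufficiently small. Then $\mathcal S=0$ has a solution $\psi_g=\mu+Pu_g$ on $1/2\le r\le R$, odd in $\mu$, with $u_g(R,\cdot)=g$ and
\begin{equation}
I(s)=a\,(1-\omega(s))(1-s^2)\,W(s).
\label{I}
\end{equation}
Here $W$ is even and analytic, $\|W-1\|_{C^k}=O(\nu)$ for every $k$, and $\|u_g\|_{C^1}=O(\nu)$. For $1/2<r<R$, both $u_g$ and $F$ are analytic and $F^2>0$. The function $W$, and the function $u_g$ on compact subsets of this region, depend continuously on $(a,g)$ in every $C^k$ norm.
\end{proposition}

\begin{proof}
\emph{Function spaces.} Put $p=1-s^2$ and $Z_\ell(s)=\mathcal P_\ell'(s)/\mathcal P_\ell'(1)$ for $\ell\ge1$, where $\mathcal P_\ell$ is the Legendre polynomial. These Gegenbauer polynomials have degree $\ell-1$, are bounded by $1$ on $[-1,1]$, and satisfy
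\begin{equation}
(pZ_\ell)'=\frac{\ell(\ell-1)Z_{\ell-1}-(\ell+1)(\ell+2)Z_{\ell+1}}{2\ell+1},\qquad (pZ_\ell)''=-\ell(\ell+1)Z_\ell .
\label{gegen}
\end{equation}
By the positivity of the Gegenbauer linearization coefficients \cite{Askey}, $Z_kZ_\ell$ is a convex combination of the $Z_n$ with $n\le k+\ell-1$.

Consider series $f=\sum f_\ell(r)Z_\ell(s)$ whose coefficients lie in $\mathcal H$ and are real for real $r$. Define real Banach spaces $\mathcal Y$ and $\mathcal X$ by
$$
\|f\|_{\mathcal Y}=\sum_\ell\|f_\ell\|_\ell,\qquad
\|v\|_{\mathcal X}=\sum_\ell\big(\ell^2\|v_\ell\|_\ell+\ell\|v_\ell'\|_\ell+\|v_\ell''\|_\ell\big),
$$
with $v_\ell',v_\ell''\in\mathcal H$ in the second case. Since $\sigma\ge0$, the space $\mathcal Y$ is a Banach algebra with unit. Its elements are analytic near $D\times[-1,1]$, because $\sigma>0$ in $D$ and $|Z_\ell|\le e^{\ell t}$ on the Bernstein ellipse of parameter $e^t$. We take $\delta$ so small that $\omega,\omega'\in\mathcal Y$. By eq.~(\ref{gegen}), the six maps
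\begin{equation}
v\mapsto v,\quad v_r,\quad v_{rr},\quad (pv)_s,\quad (pv)_{rs},\quad (pv)_{ss}
\label{six}
\end{equation}
are bounded from $\mathcal X$ to $\mathcal Y$.

Since $\sigma\le\sigma(1)$, the map $f\mapsto f(1,\cdot)$ is bounded on $\mathcal Y$. So is the difference quotient
$$
\mathcal Df=\frac{f(r,s)-f(1,s)}{r-1}.
$$
Indeed, $e^{\ell\sigma}|\mathcal Df_\ell|\le8\|f_\ell\|_\ell$ for $|r-1|\ge1/4$. The maximum modulus principle extends this bound to the remaining disc, on which $\sigma$ is constant.

\emph{The equation in flux coordinates.} We make the classical von Mises change of variables, taking $s=\psi$ as a coordinate. Write $\mu=\xi(r,s)=s+pv(r,s)$ with $v$ small in $\mathcal X$. Then
\begin{gather*}
P=p\,(1-2sv-pv^2),\qquad\psi_\mu=\frac1{\xi_s},\qquad\psi_r=-\frac{pv_r}{\xi_s},\qquad\psi_{\mu\mu}=-\frac{\xi_{ss}}{\xi_s^3},\\
\psi_{rr}=-\frac{p}{\xi_s^3}\big(v_{rr}\xi_s^2-2v_r\xi_s\xi_{rs}+pv_r^2\xi_{ss}\big).
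\end{gather*}
Every term of $\mathcal S-\rho^2II'$ contains $P$, $\psi_r$ or $\psi_{rr}$, and hence a factor $p$. Therefore
\begin{equation}
\mathcal S/\rho^2=p\,G(a,v)+I(s)I'(s),
\label{G}
\end{equation}
where $G$ is a polynomial in $a$, $r$, $s$, $\Omega(s)$, $\Omega'(s)$, the quantities (\ref{six}), $1/\xi_s$ and $1/(r^2+a^2\xi^2)$. No division by $K$ or $\Delta$ occurs. Both inverses exist in $\mathcal Y$ for small $(a,v)$. So $G$ is an analytic map from a neighborhood of the origin in $\mathbb R\times\mathcal X$ to $\mathcal Y$.

At $a=0$ we have $\mathcal L\psi=(1-1/r)(q\psi_{rr}+\psi_r+P\psi_{\mu\mu})$. It follows that $G(0,0)=0$, and that the $v$-derivative of $\mathcal DG$ at the origin is $-r^{-3}L_0$, where
$$
L_0v=qv_{rr}+v_r+(pv)_{ss}.
$$
By eq.~(\ref{gegen}) and Lemma \ref{ode}, the map $v\mapsto(L_0v,v(R,\cdot))$ is an isomorphism from $\mathcal X$ onto $\mathcal Y\times\{h=\sum h_\ell Z_\ell:\sum\ell^2|h_\ell|<\infty\}$. The implicit function theorem now gives a unique small solution of
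\begin{equation}
\mathcal DG(a,v)=0,\qquad v(R,\cdot)=h,
\label{ift}
\end{equation}
depending analytically on small $(a,h)$. Since $\omega$ is even, the problem is symmetric under $v(r,s)\mapsto-v(r,-s)$. By uniqueness, $v$ is odd in $s$ when $h$ is.

\emph{The boundary data.} The condition $u_g(R,\cdot)=g$ is equivalent to
$$
h(s)=-\frac{g(\mu)}{1-2\mu g-Pg^2},\qquad s=\mu+Pg(\mu).
$$
This defines a continuous map $g\mapsto h$ near $0$ in $C^6$, with $\|h\|_{C^6}\le C\|g\|_{C^6}$. The $Z_\ell$ are orthogonal for the weight $p$, with squared norms comparable to $\ell^{-3}$. Applying $h\mapsto(ph)''$ three times gives $\sum\ell^9|h_\ell|^2\le C\|h\|_{C^6}^2$. By Cauchy-Schwarz, $\sum\ell^2|h_\ell|\le C\|h\|_{C^6}$.

Thus $\|v\|_{\mathcal X}=O(\nu)$. For real $r$, the map $s\mapsto\xi$ is a diffeomorphism of $[-1,1]$. Its inverse is $\psi_g$, and $u_g=-v/(1-2sv-pv^2)$. Markov's inequality $|Z_\ell'|\le\ell^2$ gives $\|u_g\|_{C^1}=O(\nu)$.

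\emph{The current.} Define $I$ by eq.~(\ref{znajek}). Since $b=a(1-\omega)$ at $r=1$, this is eq.~(\ref{I}) with
$$
W=\frac{1-2sv-pv^2}{\rho^2\,\xi_s}\bigg|_{r=1}.
$$
As $\|W-1\|_{\mathcal Y}=O(\nu)$, the stated bounds hold, and the continuity statements follow from the continuity of $v$ in $\mathcal X$. By eq.~(\ref{ift}), the right side of eq.~(\ref{G}) is independent of $r$ at fixed $s$. By eq.~(\ref{Shor}), it vanishes at $r=1$. Hence $\mathcal S=0$ throughout the shell.

Finally, $b\psi_\mu-I\rho^2/P$ is an element of $\mathcal Y$ of norm $O(|a|)$ that vanishes at $r=1$. Applying $(r-a^2)^{-1}\mathcal D$ shows that $T\in\mathcal Y$ and $T=O(|a|)$. By eq.~(\ref{Fin}), $F$ is analytic and differs from $d\mu\wedge d\tilde\varphi$ by $O(\nu)$ uniformly on the shell. Therefore $F^2=2/r^4+O(\nu)>0$.
\end{proof}

\subsection{Confinement at Large Radii}

From now on we assume condition (\ref{omega}) and $a>0$. Since $W$ is even, eq.~(\ref{I}) gives
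$$
II'=-a^2s(1-s^2)\kappa(s),\qquad \kappa=2(1-\omega)^2+(1-\omega)(1-s^2)\frac{\omega'}{s}+O(\nu),
$$
where $\kappa$ is even and analytic and the error is $O(\nu)$ in every $C^k$. For small $\nu$,
\begin{equation}
2(1-\omega)^2-\tfrac1{18}\le\kappa\le3+\max(\omega'/s).
\label{kappa}
\end{equation}
On the hemisphere $\mu\ge0$ define
$$
\psi_+=\big(1+\tfrac16a^2r^2P\big)^{-1/2},\qquad \psi_-=\big(\max\{0,\,1-P(2+Aa^2r^2)\}\big)^3 .
$$
For $A\ge1$ these are $C^2$ functions, equal to $1$ on the axis, with $0\le\psi_-\le\psi_+$.

\begin{lemma}
\label{barrier}
There are $r_1\ge24$ and $A\ge1$, depending only on $\omega$, such that the following holds for small $a$, all $r\ge r_1$, and every $\kappa$ satisfying eq.~(\ref{kappa}). If $0\le\psi\le\psi_+$, then $1/4\le K\le1$. Moreover,
$$
\mathcal S[\psi_+]\le0\le\mathcal S[\psi_-].
$$
\end{lemma}

\begin{proof}
In this proof, $C$ and the implied constants depend only on $\omega$. For $r\ge24$ and $0\le\Omega\le a$, eq.~(\ref{K}) gives $K\le1$ and
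\begin{equation}
K=1-\frac1r-\Omega^2r^2P+\widetilde K,\qquad |\widetilde K|+r|\widetilde K_r|+|\widetilde K_P|\le Ca^2,\qquad|\widetilde K_\Omega|\le CaP .
\label{Kexp}
\end{equation}
If $0\le\psi\le\psi_+$, then $\Omega^2r^2P\le a^2r^2P\psi_+^2/9\le2/3$. So $K\ge1/4$ for small $a$.

For a function $f(r)$ we have $\mathcal L(Pf)=P[K(\Delta f''-2f)+\Delta K_rf'+4\mu^2K_Pf]$. Inserting eq.~(\ref{Kexp}) gives, in the same range of $\psi$,
\begin{equation}
\mathcal LP\le0,\qquad \mathcal L(r^2P)=r^4P\big[-4\Omega^2+O(a^2/r)\big].
\label{LP}
\end{equation}
For $\psi=\Phi(y)$,
\begin{equation}
\mathcal S=\Phi'\,\mathcal Ly+\big(K\Phi''+\tfrac12K_\Omega\Omega'\Phi'^2\big)|\partial y|^2-a^2\rho^2\kappa\,\Phi(1-\Phi^2).
\label{SPhi}
\end{equation}

For $\psi_+$, take $y=a^2r^2P/6$ and $\Phi=(1+y)^{-1/2}$. Then $\Phi'=-\Phi^3/2$, $\Phi''\le3\Phi^3/4$ and $y\Phi^2=1-\Phi^2$. Also $|\partial y|^2\le\frac23a^2r^2y$, and $K_\Omega\Omega'\le Ca^2$ because $\Omega\Omega'\ge0$. Eqs.~(\ref{kappa}), (\ref{LP}) and (\ref{SPhi}) give
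\begin{align*}
\mathcal S[\psi_+]&\le a^2r^2\Phi(1-\Phi^2)\Big[2\omega^2+\tfrac12-\kappa+C(r^{-1}+a^2)\Big]\\
&\le a^2r^2\Phi(1-\Phi^2)\Big[4\omega-\tfrac32+\tfrac1{18}+C(r^{-1}+a^2)\Big].
\end{align*}
Since $\omega\le1/3$, the last bracket is negative for large $r_1$ and small $a$.

For $\psi_-$, take $y=P(2+Aa^2r^2)$. Where $y\ge1$, we have $\mathcal S[\psi_-]=0$. Elsewhere $\Phi=z^3$ with $z=1-y$, and $\mu^2\ge1/2$ and $a^2r^2P\le1/A$. By eq.~(\ref{LP}), $\mathcal Ly\le Ca^2r^2y$. Also $1-\Phi^2\le6y$. So the first and third terms of eq.~(\ref{SPhi}) are each at least $-Ca^2r^2yz$. For the middle term, when $A$ is large,
$$
K\Phi''+\tfrac12K_\Omega\Omega'\Phi'^2\ge\Big(\frac32-\frac CA\Big)z\ge z,\qquad |\partial y|^2\ge Py_\mu^2\ge2Aa^2r^2y .
$$
Thus $\mathcal S[\psi_-]\ge(2A-C)a^2r^2yz\ge0$ for large $A$.
\end{proof}

\subsection{Joining the Two Regions}

To treat the axis, we use the five-dimensional lift familiar from the theory of vortex rings \cite{Ni80}. Regard $\mu$ as the height function on the unit sphere $S^4$, and $u(r,\mu)$ as a zonal function on $[r_1,\infty)\times S^4$. Then $(Pu)_{\mu\mu}=(\nabla^2_{S^4}-2)u$ and $\psi_\mu=1-2\mu u+\nabla\mu\cdot\nabla u$. A zonal function of class $C^{2k}$ on $S^4$ is of class $C^k$ in $\mu$, with the corresponding bound \cite{Wh43}. An analytic one is analytic in $\mu$.

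Write $\psi_\pm=\mu+Pu_\pm$. Call $u$ \emph{admissible} if it is odd in $\mu$ and $u_-\le u\le u_+$ for $\mu\ge0$. For such $u$,
\begin{equation}
\frac{\mathcal S}{PK}=L_au+Q(u,\nabla u),\qquad L_a=\Delta\partial_r^2+\partial_r+\nabla^2_{S^4}-2,
\label{LQ}
\end{equation}
where
$$
KQ=(\Delta K_r-K)u_r+K_\mu\psi_\mu+\tfrac12K_\Omega\Omega'(\Delta Pu_r^2+\psi_\mu^2)-a^2\rho^2\kappa(\psi)\,\psi\,(1-2\mu u-Pu^2).
$$
Thus $Q$ is a polynomial of degree two in $\nabla u$, with coefficients that are smooth in the position and in $u$. On each bounded range of $r$, these coefficients and all their derivatives are $O(a^2)$, uniformly for small $g$.

Besides the linear $W^{2,6}$ and Schauder theory \cite{GT}, we use two standard results for an elliptic operator $L$ with smooth coefficients. First, a bounded $C^2$ solution of an equation $Lu=B(x,u,\nabla u)$ with $|B|\le C(1+|\nabla u|^2)$ obeys interior gradient bounds that depend only on $L$, $C$, $\sup|u|$ and the distance to the boundary \cite{LU}. Second, smooth solutions are analytic if $L$ and $B$ are analytic \cite{Mo58}.

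\emph{Step 1: constants.} Let $H^7=H^7(-1,1)$, and choose $C_0$ so that $\sup|g|\le C_0\|g\|_{H^7}$. In the variable $r/R$, the operator $L_0$ is elliptic on $U=\{3R/4\le r\le3R/2\}$, with bounds that are uniform in $R\ge4$. Interior estimates therefore give, for smooth zonal $w$,
\begin{equation}
\|w(R,\cdot)\|_{H^7}\le C_1\sup_U|w|+C_R\|L_0w\|_{C^{14}(U)},
\label{interior}
\end{equation}
with $C_1$ independent of $R$. Fix $R\ge2r_1$ such that $R^2\ge8C_0C_1r_1^2$.

Let $\mathcal B$ be the set of odd $g$ with $\|g\|_{H^7}\le\epsilon$. It is convex and compact in $C^6$, and on it the $L^2$ and $C^6$ topologies agree. So the nearest-point projection $\Pi:L^2\to\mathcal B$ is continuous into $C^6$. Fix any $\epsilon>0$ so small that, for $g\in\mathcal B$ and small $a$, Proposition \ref{shell} and eq.~(\ref{kappa}) apply, $|\nabla u_g|\le1$, and $1/2\le\partial_\mu\psi_g\le2$. Below, $a$ is taken small in terms of these choices only.

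For $\mu\ge0$ we then have $\psi_g\ge0$ and $P/4\le1-\psi_g\le2P$. It follows that
\begin{equation}
\psi_-\le\psi_g\le\psi_+\qquad(1/2\le r\le R,\ \mu\ge0)
\label{between}
\end{equation}
as soon as $a^2R^2\le3$.

\emph{Step 2: a truncated problem.} Let $N>R$. Take $g\in\mathcal B$ and an odd zonal function $u\in C^1([r_1,N]\times S^4)$. For $\mu\ge0$ put $\hat u=\min\{\max\{u,u_-\},u_+\}$. Let $\widehat{\nabla u}$ be the radial projection of $\nabla u$ onto a ball whose radius exceeds $N$ and $\max_{r_1\le r\le N}|\nabla u_\pm|$. With $\kappa$ determined by $g$, solve the linear problem
$$
L_aw=-Q(\hat u,\widehat{\nabla u}),\qquad w|_{r=r_1}=u_g,\qquad w|_{r=N}=u_- ,
$$
where the source and $u_-$ are extended oddly to $\mu<0$. The extension of $u_-$ is $C^2$, since $\psi_-$ vanishes near the equator.

The solution $w$ is unique, hence odd and zonal. The source is bounded independently of $(g,u)$, so $w$ lies in a bounded subset of $W^{2,6}$, which is precompact in $C^1$. The map $(g,u)\mapsto(\Pi[u(R,\cdot)],w)$ is continuous. By Schauder's theorem it has a fixed point $(g,u)$, and $u$ is $C^2$ in the open half $\mu>0$.

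This $u$ is admissible. Indeed, $u_-\le u\le u_+$ on the boundary of that half, by eq.~(\ref{between}) and oddness. At a positive interior maximum of $u-u_+$ we would have $\hat u=u_+$ and $\widehat{\nabla u}=\nabla u_+$. Lemma \ref{barrier} would give $L_a(u-u_+)\ge0$ there. This is impossible, because $L_a$ has zeroth-order coefficient $-2$. The same argument applies to $u_--u$. Hence $\hat u=u$, and $u$ is a $C^2$ solution of $L_au+Q(u,\widehat{\nabla u})=0$ on all of $(r_1,N)\times S^4$.

\emph{Step 3: the projection is inactive.} At $a=0$ the shell solution satisfies $L_0u_g=0$, and also $L_0r^2=0$. A solution of $L_0w=0$ has no positive maximum over $1\le r\le R$ at a point with $r<R$. At such a point $qw_{rr}\le0$, $w_r\le0$ and $\nabla^2_{S^4}w\le0$, even when $r=1$, where $q=0$. Therefore $|u_g|\le(r/R)^2\sup|g|$ on $1\le r\le R$ at $a=0$. By continuity and the compactness of $\mathcal B$, for small $a$ and all $g\in\mathcal B$,
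$$
|u_g(r_1,\cdot)|\le\beta\equiv2C_0\epsilon\,r_1^2/R^2 .
$$

Choose $r_2\ge2R$ with $36R^2/r_2^2\le\beta$, and take $N\ge r_2$ and $Aa^2r_2^2\le1$. Since $u_+\le1$ and $u_-\ge-3(2+Aa^2r^2)$, we have $|u|\le9$ for $r\le r_2$. The function $z=\beta+9r^2/r_2^2$ dominates $u$ at $r=r_1$ and at $r=r_2$, and $L_az=-2\beta+O(a^2)$. At a positive interior maximum of $u-z$ we would have $\nabla u=\nabla z$, hence $Q=O(a^2)$ and
$$
L_a(u-z)\ge2\beta-Ca^2 .
$$
Here $C$ is independent of $N$ and $g$. For small $a$ the right side is positive, which is impossible. Using oddness, we conclude that $|u|\le z\le2\beta$ for $r_1\le r\le2R$.

The interior gradient estimate now bounds $\nabla u$ near $U$, independently of $a$, $g$ and $N$. For large $N$ the gradient truncation is therefore inactive there. Linear estimates then bound every derivative of $u$ on $U$ in the same uniform way, and the equation gives $\|L_0u\|_{C^{14}(U)}=O(a^2)$. By eq.~(\ref{interior}) and the choice of $R$,
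$$
\|u(R,\cdot)\|_{H^7}\le2C_1\beta+O(a^2)\le\epsilon/2+O(a^2)\le\epsilon
$$
for small $a$, uniformly in large $N$. Thus $u(R,\cdot)\in\mathcal B$, and $g=u(R,\cdot)$.

\emph{Step 4: agreement on the overlap.} Both $u$ and $u_g$ are admissible on $r_1\le r\le R$, and they agree on its boundary. At a positive maximum of $u-u_g$ their gradients would agree and have length at most $1$. At that point we would have
$$
2(u-u_g)\le-L_a(u-u_g)=Q(u,\nabla u_g)-Q(u_g,\nabla u_g)\le Ca^2(u-u_g),
$$
which is impossible for small $a$. Since $u-u_g$ is odd, it vanishes on the overlap.

\emph{Step 5: the limit $N\to\infty$.} Fix $a$ as above, and denote the fixed points by $(g_N,u_N)$. On compact subsets of $r>r_1$, the barriers bound $u_N$ and the interior estimate bounds $\nabla u_N$, uniformly in $N$. So the truncation is eventually inactive on each such set, and all higher derivatives are bounded there.

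Along a subsequence, $g_N\to g$ in $C^6$ and $u_N\to u$ in $C^\infty_{\rm loc}$. By Proposition \ref{shell}, the shell solutions and the functions $\kappa$ converge to those belonging to $g$. The limit $u$ is admissible and solves $\mathcal S=0$ for $r>r_1$ with the current (\ref{I}). It is analytic, since the equation is. It equals $u_g$ on $r_1<r<R$, so the two define a single solution on $r>1/2$.

For $r>r_1$ the function $T$ is analytic, because $I$ contains the factor $1-\psi^2=P(1-2\mu u-Pu^2)$. Hence $F$ is analytic on $r>1/2$, and the force-free condition extends to the axis and the horizon by continuity. This proves part (i) of Theorem \ref{main}. Part (ii) follows from admissibility and eq.~(\ref{between}).

\section{Discussion and Conclusion}
\label{disc}

It remains to prove parts (iii) and (iv). Magnetic domination for $r<R$ is part of Proposition \ref{shell}. For $r\ge r_1$ we have $K\ge1/4$, so every term of eq.~(\ref{F2}) is nonnegative. Off the axis $|\psi|<1$ by part (ii), and hence $I>0$. On the axis $\psi$ touches $\psi_+$ from below, so that $\psi_\mu\ge\partial_\mu\psi_+=a^2r^2/6>0$ at $\mu=1$. The same bound holds at $\mu=-1$ by symmetry. Thus $F^2>0$ everywhere.

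Eqs.~(\ref{power}) and (\ref{I}) give the exact power
$$
\frac{d\mathcal E}{dt}=2\pi a\,\Omega_H\int_{-1}^1\omega(1-\omega)(1-s^2)\,W\,ds,\qquad W=1+O(\epsilon+a).
$$
It is positive unless $\omega\equiv0$. The construction works for every small $\epsilon$ once $a$ is below a threshold depending on $\epsilon$. We may therefore let $\epsilon=\epsilon(a)$ tend to zero with $a$. This proves part (iv) and completes the proof of Theorem \ref{main}. \qed

For the same magnetic flux, the perturbative Blandford-Znajek monopole has leading power $2\pi\Omega_H^2/3$. The profile $\omega=s^2/3$ gives $8/35$ of this value. The profiles $\omega=s^2/(3\sqrt{s^2+c^2})$ approach $37/90$ of it as $c\to0$. By part (ii), a flux surface $\psi=s\neq0$ stays inside the cylinder $r\sin\theta\le\sqrt6/(a|s|)$. The energy flows along these surfaces, so it leaves in two jets that need no wall or external field to confine them.

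The smooth field has net magnetic flux $4\pi$. Reversing the sign of $F$ in one hemisphere, as in \cite{BZ77}, gives a split monopole with zero net flux, the same power, and an equatorial current sheet.

Away from the poles $K<0$ on the horizon, while $K\ge1/4$ for $r\ge r_1$. The solutions therefore pass analytically through the inner light surface, although no condition was imposed there. Proposition \ref{shell} also covers the Blandford-Znajek value $\omega=1/2$. Since the solution of eq.~(\ref{ift}) is analytic in $a$, the small-spin series converges for this value too, when the flux is prescribed on a sphere of any finite radius $R\ge4$. The horizon, the axis and the inner light surface thus present no obstruction to that expansion. Its radius of convergence may depend on $R$.

Unlike the local solutions of \cite{M15}, our fields are not in closed form and are obtained only for small spin. We have not estimated $a_0$, and we make no claim of uniqueness or stability. Condition (\ref{omega}) keeps the field lines from meeting an outer light surface, so the existence of the radial wind of \cite{BZ77}, which crosses one, is not settled here. Theorem \ref{main} does establish that global regularity, magnetic domination and steady energy extraction can hold together in the full force-free theory on a Kerr background.

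\begin{thebibliography}{99}

\bibitem{BZ77} R. D. Blandford and R. L. Znajek, Mon. Not. R. Astron. Soc. \textbf{179}, 433 (1977).

\bibitem{MD07} G. Menon and C. D. Dermer, Gen. Relativ. Gravit. \textbf{39}, 785 (2007).

\bibitem{BGJ13} T. D. Brennan, S. E. Gralla and T. Jacobson, Class. Quantum Grav. \textbf{30}, 195012 (2013).

\bibitem{M15} G. Menon, \emph{Force-free currents and the Newman-Penrose tetrad of a Kerr black hole: exact local solutions}, Phys. Rev. D \textbf{92}, 024054 (2015).

\bibitem{WR15} X. Wang and A. Ritz, \emph{Constraints on force-free magnetospheres for Kerr(-AdS) black holes with non-null currents}, arXiv:1505.04781.

\bibitem{CGL16} G. Comp\`ere, S. E. Gralla and A. Lupsasca, \emph{Force-free foliations}, arXiv:1606.06727.

\bibitem{AMM23} R. Adhikari, G. Menon and M. V. Medvedev, \emph{Non-null and force-free electromagnetic configurations in Kerr geometry}, arXiv:2310.14375.

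\bibitem{GHO} G. Grignani, T. Harmark and M. Orselli, arXiv:1804.05846 and arXiv:1908.07227.

\bibitem{A20} J. Armas \emph{et al.}, \emph{Consistent Blandford-Znajek expansion}, JCAP 04 (2020) 009.

\bibitem{C22} F. Camilloni \emph{et al.}, \emph{Blandford-Znajek monopole expansion revisited: novel non-analytic contributions to the power emission}, JCAP 07 (2022) 032.

\bibitem{W26} Y. Wang, \emph{An exact engine for black-hole jets: a self-gravitating Einstein-Maxwell split-monopole solution}, arXiv:2609.02742.

\bibitem{CKP13} I. Contopoulos, D. Kazanas and D. B. Papadopoulos, Astrophys. J. \textbf{765}, 113 (2013).

\bibitem{NC14} A. Nathanail and I. Contopoulos, \emph{Black hole magnetospheres}, arXiv:1404.0549.

\bibitem{TTT} K. Thoelecke \emph{et al.}, arXiv:1702.07322 and arXiv:1901.01245.

\bibitem{LS21} M. Lyutikov and P. Sharma, \emph{Rotating neutron stars without light cylinders}, arXiv:2112.03313.

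\bibitem{GJ14} S. E. Gralla and T. Jacobson, Mon. Not. R. Astron. Soc. \textbf{445}, 2500 (2014).

\bibitem{Z77} R. L. Znajek, Mon. Not. R. Astron. Soc. \textbf{179}, 457 (1977).

\bibitem{Askey} R. Askey, \emph{Orthogonal Polynomials and Special Functions} (SIAM, Philadelphia, 1975), Lecture 5.

\bibitem{Ni80} W.-M. Ni, J. Analyse Math. \textbf{37}, 208 (1980).

\bibitem{Wh43} H. Whitney, Duke Math. J. \textbf{10}, 159 (1943).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983), Chaps. 6, 9 and 11.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations} (Academic Press, New York, 1968), Chap. 4.

\bibitem{Mo58} C. B. Morrey, Amer. J. Math. \textbf{80}, 198 (1958).

\end{thebibliography}

\end{document}
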